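\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{A short construction of miniversal deformations
of matrices under congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\can}{A_{\mathrm{can}}}
\newcommand{\odd}{_{\mathrm{odd}}}
\newcommand{\even}{_{\mathrm{even}}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\maketitle

\begin{abstract}
A.R. Dmytryshyn, V. Futorny, and V.V. Sergeichuk [Linear Algebra
Appl. 436 (2012) 2670--2700] found a miniversal deformation of every
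square complex matrix under congruence. Their proof consists of nine
separate reductions. We prove their theorem, with the same normal
form, from one observation: the tangent space to the congruence class
links submatrices into paths and cycles. A path is settled by looking
at its two ends, and a cycle by substituting $y=1/x$ into a
polynomial.

{\it AMS classification:} 15A21, 15A63

{\it Keywords:} Bilinear forms; Congruence; Miniversal deformations
\end{abstract}

\section{Introduction}\label{s1}

An arbitrarily small perturbation of a matrix can change the sizes of
the blocks in its canonical form. Arnold \cite{arn} showed what to use
instead in the case of similarity: if a few entries of a Jordan matrix
are left free, then all nearby matrices can be brought to the resulting
shape by a transformation that is holomorphic in the perturbation. Such
a family with the fewest parameters is called a miniversal deformation.
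Families of this kind are now known for, among others,
\begin{itemize}
\item matrix pencils \cite{eek,gs};
\item matrices of bilinear forms \cite{dfs} and of sesquilinear forms
\cite{dfs2};
\item pairs of symmetric and pairs of skew-symmetric matrices; see the
survey \cite{dm}.
\end{itemize}

This article gives a short proof of the theorem of Dmytryshyn, Futorny,
and Sergeichuk \cite{dfs} on complex bilinear forms. There are three
types of canonical summands for congruence, and so three types of
diagonal blocks and six types of pairs of off-diagonal blocks. The
proof in \cite[Sections 5--7]{dfs}, which is the only one that we know,
reduces these nine types separately, mostly by induction along
diagonals with subcases for eigenvalues and parities. We need no
entry-by-entry reduction.

The theorem is stated in Section \ref{s2} and restated in Arnold's
language in Section \ref{s3}. In Section \ref{s4}, we cut a matrix into
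cells and show that the tangent space to the congruence class links the
cells into cycles and paths. The cycles are treated in Section \ref{s5}
and the paths in Section \ref{s6}. Besides the canonical form, which
enters the statement, the only outside result that we use is the
inverse function theorem. The iterative construction of the
transforming matrix in the appendix of \cite{dfs} is not a part of the
theorem, and we do not revisit it.

The following ideas come from earlier work.
\begin{itemize}
\item The passage to a complement of the tangent space
(Lemma \ref{l:arn}) is Arnold's method \cite{arn}; it is also the first
step in \cite{dfs}.

\item It is classical to study a nonsingular form $B$ through the
module given by its cosquare, or asymmetry, $B^TB^{-1}$; see Riehm
\cite{rie}. It is also classical to write linear matrix equations by
means of polynomials in two variables. Cosquares occur in \cite{dfs}
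in the reduction of off-diagonal blocks.

\item De Ter\'an and Dopico \cite{td} found the codimension of a
congruence class by solving $XA+AX^T=0$ case by case. Edelman and Jeong
\cite{ej} obtained the solutions, for nonsingular $A$, as an eigenspace
of an involution on the centralizer of the cosquare. The involution in
the proof of Lemma \ref{l:cyc} is the analogue of theirs for a quotient
space.

\item Chains of linked entries are used in \cite[Section 5.3]{dfs} for
a single singular Jordan block. Our paths extend these chains to all
blocks that involve a singular summand.
\end{itemize}

\section{The main theorem in terms of reducing
transformations}\label{s2}

Let $J_n(\lambda)$ be the upper triangular $n\times n$ Jordan block
with eigenvalue $\lambda$. Let $Z_n$ be the $n\times n$ matrix with
$(-1)^{k-1}$ at the positions $(n+1-k,k)$, $k=1,\dots,n$, and zeros
elsewhere. Put
\[
H_m(\lambda):=\mat{0&I_m\\J_m(\lambda)&0},\qquad
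\Gamma_n:=Z_nJ_n(1);\quad\text{thus }
\Gamma_3=\mat{0&0&1\\0&-1&-1\\1&1&0}.
\]

\begin{theorem}[Horn and Sergeichuk \cite{hs}]\label{t:can}
For every $A\in\CC^{N\times N}$ there is a nonsingular $S$ for which
$S^TAS$ has the form
\begin{equation}\label{e:can}
\can=\bigoplus_i H_{p_i}(\lambda_i)\oplus\bigoplus_j\Gamma_{q_j}
\oplus\bigoplus_l J_{r_l}(0)
\end{equation}
with $\lambda_i\ne0$, $\lambda_i\ne(-1)^{p_i+1}$, and
$r_1\ge r_2\ge\cdots$.
\end{theorem}

A \emph{$(0,*)$ matrix} $\D$ is an array of zeros and stars. We write
$\D(\CC)$ for the space of complex matrices that vanish outside the
stars. The following $(0,*)$ matrices of size $p\times q$ are needed.
\begin{itemize}
\item Two sides of the matrix meet at its upper left corner. Take the
shorter one (either one if $p=q$) and number its entries
$1,\dots,\min(p,q)$, beginning at the corner. The stars of
$0^{\nwarrow}$ are all these entries, the stars of $0^{\nwarrow}\odd$
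are the odd-numbered ones, and the stars of $0^{\nwarrow}\even$ are the
even-numbered ones. The arrows $\nearrow$, $\searrow$, $\swarrow$ refer
in the same way to the other three corners.

\item The stars of $0^{\updownarrow}$ fill one row, which may be either
the first or the last.

\item The stars of $\mathcal P_{pq}$ are at the positions $(p,c)$ with
$p+2\le c\le q$.
\end{itemize}

Denote the summands of \eqref{e:can}, in their order, by
$A_1,\dots,A_t$. Divide an $N\times N$ matrix $\D$ into the
corresponding blocks $\D_{ij}$ and put $\D(A_i):=\D_{ii}$ and
$\D(A_i,A_j):=(\D_{ji},\D_{ij})$ for $i<j$.

\begin{theorem}[{\cite[Theorem 2.2]{dfs}}]\label{t:main}
Suppose that $S$ is nonsingular and $S^TAS=\can$. Define a $(0,*)$
matrix $\D$ by the following rules.
\begin{itemize}
\item[\rm(i)] One summand:
\begin{equation}\label{H}
\D(H_m(\lambda))=
\begin{cases}
\mat{0&0\\0^{\swarrow}&0}&\text{if }\lambda\ne\pm1,\\[4mm]
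\mat{0^{\nwarrow}\even&0\\0^{\swarrow}&0^{\searrow}\even}
  &\text{if }\lambda=1,\\[4mm]
\mat{0^{\nwarrow}\odd&0\\0^{\swarrow}&0^{\searrow}\odd}
  &\text{if }\lambda=-1;
\end{cases}
\end{equation}
\begin{equation}\label{G}
\D(\Gamma_n)=
\begin{cases}
0^{\nwarrow}\odd&\text{for even }n,\\
0^{\nwarrow}\even&\text{for odd }n;
\end{cases}
\end{equation}
\begin{equation}\label{J}
\D(J_n(0))=0^{\swarrow}\odd.
\end{equation}

\item[\rm(ii)] Two summands of one type:
\begin{equation}\label{HH}
\D(H_m(\lambda),H_n(\mu))=
\begin{cases}
(0,\,0)&\text{if }\lambda\ne\mu^{\pm1},\\[1mm]
\left(\mat{0^{\nwarrow}&0\\0&0^{\searrow}},\,0\right)
  &\text{if }\lambda=\mu^{-1}\ne\pm1,\\[4mm]
\left(\mat{0&0^{\nearrow}\\0^{\swarrow}&0},\,0\right)
  &\text{if }\lambda=\mu\ne\pm1,\\[4mm]
\left(\mat{0^{\nwarrow}&0^{\nearrow}\\0^{\swarrow}&0^{\searrow}},
  \,0\right)&\text{if }\lambda=\mu=\pm1;
\end{cases}
\end{equation}
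\begin{equation}\label{GG}
\D(\Gamma_m,\Gamma_n)=
\begin{cases}
(0^{\nwarrow},\,0)&\text{for even }m-n,\\
(0,\,0)&\text{for odd }m-n;
\end{cases}
\end{equation}
and, for $m\ge n$,
\begin{equation}\label{JJ}
\D(J_m(0),J_n(0))=
\begin{cases}
(0^{\swarrow}\odd,\,0^{\swarrow}\odd)&\text{for even }n,\\
(0^{\swarrow}\odd+\mathcal P_{nm},\,0^{\swarrow}\odd)
  &\text{for odd }n.
\end{cases}
\end{equation}

\item[\rm(iii)] Two summands of different types:
\begin{equation}\label{HG}
\D(H_m(\lambda),\Gamma_n)=
\begin{cases}
([0^{\nwarrow}\ 0^{\nearrow}],\,0)&\text{if }\lambda=(-1)^{n+1},\\
(0,\,0)&\text{otherwise};
\end{cases}
\end{equation}
and, if $B$ is $H_m(\lambda)$ or $\Gamma_m$,
\begin{equation}\label{BJ}
\D(B,J_n(0))=
\begin{cases}
(0,\,0)&\text{for even }n,\\
(0^{\updownarrow},\,0)&\text{for odd }n.
\end{cases}
\end{equation}
\end{itemize}
$($In \eqref{H}, \eqref{HH}, and \eqref{HG}, the rows and columns of
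each summand of type $H$ are divided into halves.$)$ Then on some
neighborhood of $0\in\CC^{N\times N}$ there is a holomorphic nonsingular
matrix $\mathcal S(E)$ such that
\begin{equation}\label{e:red}
\mathcal S(0)=S,\qquad
\mathcal S(E)^T(A+E)\mathcal S(E)\in\can+\D(\CC).
\end{equation}
In particular, the entries at the stars are holomorphic in $E$. No
$(0,*)$ matrix with fewer stars has this property.
\end{theorem}

The congruence class of $A$ has at $A$ the tangent space
\[
T(A):=\{C^TA+AC\mid C\in\CC^{N\times N}\}.
\]
\emph{The plan of the proof} is to deduce the theorem from the equality
\begin{equation}\label{e:sum}
\CC^{N\times N}=T(\can)\oplus\D(\CC)
\end{equation}
and to establish \eqref{e:sum} by computing the quotient space
$\CC^{N\times N}/T(\can)$.

\section{The main theorem in terms of versal families}\label{s3}

A \emph{deformation} of $A$ with $k$ parameters is a germ of a
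holomorphic map $\mathcal A\colon(\CC^k,0)\to(\CC^{N\times N},A)$.

\begin{definition}
We call $\mathcal A$ \emph{versal} if for each deformation $\mathcal B$
of $A$ there are holomorphic germs $\mathcal R$ and $\varphi$ such that
\begin{equation}\label{e:ver}
\mathcal R(\mu)^T\mathcal B(\mu)\mathcal R(\mu)
=\mathcal A(\varphi(\mu)),\qquad \mathcal R(0)=I,\quad\varphi(0)=0.
\end{equation}
A versal deformation with the least possible $k$ is \emph{miniversal}.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{dfs}}]\label{t:ver}
Let $\D(\vec\varepsilon\,)$ be the matrix $\D$ of Theorem \ref{t:main}
with independent parameters in place of its stars. Then
$\can+\D(\vec\varepsilon\,)$ is a miniversal deformation of $\can$.
\end{theorem}

\section{A method for computing the quotient by the tangent
space}\label{s4}

\begin{lemma}\label{l:arn}
Theorems \ref{t:main} and \ref{t:ver} follow from \eqref{e:sum}.
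\end{lemma}

\begin{proof}
Taking $S^TES$ as the new variable and $S^{-1}\mathcal S$ as the new
transforming matrix, we may suppose that $A=\can$ and $S=I$.

Choose a subspace $\mathcal L\subset\CC^{N\times N}$ that is mapped
bijectively onto $T(A)$ by $C\mapsto C^TA+AC$. The map
\[
\mathcal L\times\D(\CC)\to\CC^{N\times N},\qquad
(C,D)\mapsto(I+C)^T(A+D)(I+C)-A
\]
has at zero the differential $(C,D)\mapsto C^TA+AC+D$, which is
bijective by \eqref{e:sum}. Hence the map has a holomorphic local
inverse $E\mapsto(C(E),D(E))$, and $\mathcal S(E):=(I+C(E))^{-1}$
satisfies \eqref{e:red}. The substitution $E=\mathcal B(\mu)-A$ shows
that $A+\D(\vec\varepsilon\,)$ is versal.

Now let $\mathcal A$ be any deformation with $k$ parameters for which
\eqref{e:ver} holds with $\mathcal B(E)=A+E$. Differentiating
\eqref{e:ver} at $E=0$, we see that $T(A)$ and the image of the
differential of $\mathcal A$ at $0$ together span $\CC^{N\times N}$.
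Thus $k\ge N^2-\dim T(A)=\dim\D(\CC)$, which gives the minimality in
both theorems.
\end{proof}

From now on $A=\can$. We write $u\otimes v:=uv^T$ for $u,v\in\CC^N$.
When a summand of $A$ is under discussion, $e_1,e_2,\dots$ are the
standard basis vectors of $\CC^N$ that belong to it.

\subsection{Strips}

On the coordinate subspace of each nonsingular summand $B$, define the
operator $\Phi:=B^TB^{-1}$. If $B=H_m(\lambda)$, then
\[
\Phi=J_m(\lambda)^T\oplus J_m(\lambda)^{-1}.
\]
If $B=\Gamma_n$, put $L:=J_n(0)^T$. From $Z_nL^T=-LZ_n$ and
$Z_n^T=(-1)^{n+1}Z_n$ we get $B=(I-L)Z_n$ and
$B^T=(-1)^{n+1}(I+L)Z_n$, and so
\[
\Phi=(-1)^{n+1}(I+L)(I-L)^{-1}=(-1)^{n+1}(I+2L+2L^2+\cdots).
\]

We decompose $\CC^N$ into coordinate subspaces, called \emph{strips}:
\begin{itemize}
\item each $\Gamma_n$ gives one \emph{regular} strip, with the ordered
basis $e_1,\dots,e_n$ and the eigenvalue $(-1)^{n+1}$;

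\item each $H_m(\lambda)$ gives two \emph{regular} strips, one with the
basis $e_1,\dots,e_m$ and the eigenvalue $\lambda$, the other with the
\emph{reversed} basis $e_{2m},\dots,e_{m+1}$ and the eigenvalue
$\lambda^{-1}$;

\item each $J_r(0)$ gives $r$ \emph{singular} strips
$\CC e_1,\dots,\CC e_r$.
\end{itemize}
The two formulas for $\Phi$ show that
\begin{equation}\label{e:tri}
\parbox{0.82\textwidth}{on a regular strip with eigenvalue $\alpha$,
the operator $\Phi$ has a lower triangular matrix with $\alpha\ne0$ on
the diagonal and with no zeros on the first subdiagonal.}
\end{equation}

Define the \emph{successor} $U'$ of a strip $U$ and a linear bijection
$U\to U'$, $u\mapsto u'$, as follows. If $U$ is regular, then $U':=U$
and $u':=\Phi u$. If $U=\CC e_k$ comes from $J_r(0)$ and $k\le r-2$,
then $U':=\CC e_{k+2}$ and $e_k':=e_{k+2}$. The strips $\CC e_{r-1}$
and $\CC e_r$ have no successors.

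\subsection{The graph of cells}

The space $\CC^{N\times N}$ is the direct sum of the \emph{cells}
$U\otimes V$, in which $U$ and $V$ are strips ($U$ gives the rows and
$V$ the columns). In the name of a cell we shorten $\CC e_k$ to $e_k$.
Take the cells as the vertices of a directed graph, and for each $U$
that has a successor and each $V$ draw the arrow
\begin{equation}\label{e:tau}
\tau\colon U\otimes V\to V\otimes U',\qquad
\tau(u\otimes v):=-v\otimes u'.
\end{equation}
Every arrow is a linear bijection. At most one arrow leaves a cell and
at most one enters it, so each connected component is a cycle or a path
(possibly with one vertex). Two consecutive arrows lead from
$U\otimes V$ to $U'\otimes V'$. Therefore:
\begin{itemize}
\item If $U$ and $V$ are regular, then $U\otimes V$ and $V\otimes U$
form a cycle, of length $2$ if $U\ne V$ and of length $1$ if $U=V$.

\item All other cells lie on paths, since the index of a singular strip
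grows. The first cell of a path has the form $V\otimes e_1$ or
$V\otimes e_2$ for some singular summand. The last cell has the form
$e_r\otimes W$ or $e_{r-1}\otimes W$ for some, possibly different,
singular summand $J_r(0)$.
\end{itemize}
We call a path \emph{essential} if it runs from a cell $V\otimes e_1$
to a cell $e_r\otimes W$; that is, from the first column of a singular
summand to the last row of a singular summand.

For a component $G$, let $M_G$ be the sum of its cells, and let $Q_G$
be the image of $M_G$ in $\CC^{N\times N}/T(A)$.

\begin{lemma}\label{l:graph}
The space $\CC^{N\times N}/T(A)$ is the direct sum of all $Q_G$. If $M$
is any cell of $G$, then the natural map $M\to Q_G$ is surjective, and
its kernel is
\begin{itemize}
\item[\rm(i)] $0$ if $G$ is an essential path;
\item[\rm(ii)] $M$ if $G$ is any other path;
\item[\rm(iii)] $(1-\tau^s)M$ if $G$ is a cycle of length $s$.
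\end{itemize}
\end{lemma}

\begin{proof}
If $C=z\otimes v$, then
\[
C^TA+AC=Az\otimes v+v\otimes A^Tz.
\]
These matrices span $T(A)$ when $v$ runs over the strips and $z$ over
the coordinate subspaces of the summands. For a nonsingular summand we
put $u=Az$ and obtain $u\otimes v+v\otimes\Phi u$. For $J_r(0)$ we take
$z=e_k$ and obtain $e_{k-1}\otimes v+v\otimes e_{k+1}$, in which
$1\le k\le r$ and $e_0=e_{r+1}=0$. Hence $T(A)$ is spanned by
\begin{itemize}
\item[(a)] the matrices $X-\tau X$, in which $X$ lies in a cell with an
outgoing arrow;
\item[(b)] the cells $V\otimes e_2$ and $e_{r-1}\otimes V$, for all
strips $V$ and all summands $J_r(0)$ with $r\ge2$.
\end{itemize}
Each of these generators lies in a single $M_G$. This proves the first
assertion and shows that $Q_G$ is the quotient of $M_G$ by the
generators that lie in it.

Let $M_1\to\dots\to M_s$ be the cells of $G$; if $G$ is a cycle, start
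at $M_1=M$. Define $\pi\colon M_G\to M_1$ by $\pi(\tau^{i-1}X):=X$ for
$X\in M_1$ and $1\le i\le s$. This map is bijective on every cell, and
its kernel is spanned by the generators (a) with $X$ in
$M_1,\dots,M_{s-1}$. So $Q_G$ is the quotient of $M_1$ by the images
under $\pi$ of the remaining generators. An essential path has no
remaining generators. Any other path begins or ends with a cell (b),
whose image is $M_1$. In a cycle there remain the generators (a) with
$X\in M_s$, whose images form $(1-\tau^s)M_1$.
\end{proof}

Every matrix unit lies in one cell. Thus \eqref{e:sum} means that
\emph{for each component $G$, the matrix units at those stars of $\D$
that lie in $G$ form a basis of $Q_G$.} We check this for cycles in
Section \ref{s5} and for paths in Section \ref{s6}.

\begin{example}
For $A=J_3(0)$, the cells are the nine positions and the paths are
\[
(1,1)\to(1,3)\to(3,3),\quad (3,1),\quad (1,2)\to(2,3),\quad
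(2,1),\quad (2,2),\quad (3,2).
\]
Only the first two run from column $1$ to row $3$. Their last cells are
the two stars of \eqref{J}.
\end{example}

\section{Blocks of $\D$ that correspond to nonsingular summands of
$\can$}\label{s5}

\begin{lemma}\label{l:cyc}
Let $U$ and $V$ be regular strips with the ordered bases
$u_1,\dots,u_p$ and $v_1,\dots,v_q$ and the eigenvalues $\alpha$ and
$\beta$, and let $G$ be the cycle through $U\otimes V$. Put
$d:=\min(p,q)$. For each $k=1,\dots,d$, choose any matrix unit
$w_k=u_i\otimes v_j$ with $i+j=k+1$.
\begin{itemize}
\item[\rm(i)] If $\alpha\beta\ne1$, then $Q_G=0$.
\item[\rm(ii)] If $\alpha\beta=1$ and $U\ne V$, then $w_1,\dots,w_d$
form a basis of $Q_G$.
\item[\rm(iii)] If $U=V$ and $\alpha=\pm1$, then the $w_k$ with
$(-1)^k=\alpha$ form a basis of $Q_G$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:tri}, the map $f\mapsto f(\Phi)u_1$ identifies
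$\CC[x]/((x-\alpha)^p)$ with $U$, and $u_i$ is represented by a
polynomial $f_i(x)$ that vanishes at $\alpha$ to order exactly $i-1$.
In the same way, $v_j$ is represented by a polynomial $g_j(y)$ of order
$j-1$ at $\beta$. Thus
\[
U\otimes V=\CC[x,y]\big/\big((x-\alpha)^p,\,(y-\beta)^q\big).
\]
Since $\tau^2(u\otimes v)=\Phi u\otimes\Phi v$, the operator $\tau^2$
is multiplication by $xy$. To factor out the image of $1-\tau^2$ is to
set $y=x^{-1}$:
\[
K:=(U\otimes V)\big/(1-\tau^2)(U\otimes V)
=\CC[x,x^{-1}]\big/\big((x-\alpha)^p,\,(x^{-1}-\beta)^q\big).
\]
Here $x^{-1}-\beta$ is a unit multiple of $x-\beta^{-1}$. By Lemma
\ref{l:graph}(iii), $Q_G=K$ if $U\ne V$, and $Q_G=K/(1-\tau)K$ if
$U=V$.

If $\alpha\beta\ne1$, then the two generators of the ideal are coprime
and $K=0$, which is (i). If $\alpha\beta=1$, then
$K=\CC[x,x^{-1}]/((x-\alpha)^d)$. The element $w_k=f_i(x)g_j(x^{-1})$
has order exactly $k-1$ at $\alpha$, and so $w_1,\dots,w_d$ form a
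basis of $K$. This gives (ii).

Let $U=V$ and $\alpha=\pm1$. By \eqref{e:tau}, $\tau$ sends $F(x,y)$ to
$-yF(y,x)$, so it acts on $K$ as the involution
\[
h(x)\mapsto-x^{-1}h(x^{-1}).
\]
At $x=\alpha$, the function $x^{-1}$ has the value $\alpha$ and the
derivative $-1$. Hence
\[
\tau w_k=(-1)^k\alpha\,w_k+(\text{a linear combination of }
w_{k+1},\dots,w_d)\quad\text{in }K.
\]
An involution is diagonalizable, so $\dim(1-\tau)K$ is the number of
indices $k$ with $(-1)^k\alpha=-1$. For these $k$, the vectors
$(1-\tau)w_k=2w_k+\cdots$ have distinct leading terms, and so they form
a basis of $(1-\tau)K$. The other $w_k$ complete it to a basis of $K$,
which proves (iii).
\end{proof}

It remains to read off the stars. The matrix unit $u_1\otimes v_1$ is
at a corner of the cell $U\otimes V$. This corner is at the top unless
the basis of $U$ is reversed, and on the left unless the basis of $V$
is reversed. Take $w_k=u_k\otimes v_1$ if $p\le q$, or
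$w_k=u_1\otimes v_k$ if $p\ge q$. Then $w_k$ is the $k$th entry from
this corner along a shorter side, as in Section \ref{s2}. There are
three kinds of cycles.
\begin{itemize}
\item A diagonal cell $U\otimes U$ is a cycle of length $1$. It gets
the even-numbered stars if $\alpha=1$, the odd-numbered stars if
$\alpha=-1$, and none otherwise. This is \eqref{G} and the diagonal of
\eqref{H}.

\item The two other cells of $H_m(\lambda)$ form a cycle with
$\alpha\beta=1$. Choosing its lower left cell, we get $0^{\swarrow}$
and complete \eqref{H}.

\item Each remaining cycle has one cell in $\D_{ji}$ and one in
$\D_{ij}$, where $i<j$. We choose the former, which gets stars exactly
when $\alpha\beta=1$. For the cells of $\D_{ji}$ in \eqref{HH},
\eqref{GG}, and \eqref{HG}, the products $\alpha\beta$ are,
respectively,
\[
\mat{\mu\lambda&\mu\lambda^{-1}\\
\mu^{-1}\lambda&\mu^{-1}\lambda^{-1}},\qquad
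(-1)^{m+n},\qquad
(-1)^{n+1}\mat{\lambda&\lambda^{-1}},
\]
which gives these three formulas.
\end{itemize}

\section{Blocks of $\D$ that involve a singular summand of
$\can$}\label{s6}

By Lemma \ref{l:graph}(i) and (ii), it is enough to show that the stars
in \eqref{J}, \eqref{JJ}, and \eqref{BJ} are obtained by filling one
cell of each essential path. Such a path is determined by its last cell
$e_p\otimes V$, in which $e_1,\dots,e_p$ belong to a summand $J_p(0)$.
We take each cell of this form and follow the arrows backward.

\medskip
\noindent\emph{Case 1: $V$ is regular.} The path is
\[
e_p\otimes V\leftarrow V\otimes e_p\leftarrow e_{p-2}\otimes V
\leftarrow V\otimes e_{p-2}\leftarrow\cdots.
\]
It reaches $V\otimes e_1$, and so is essential, exactly when $p$ is
odd. It then contains both $e_1\otimes V$ and $e_p\otimes V$. Filling
the former for all strips $V$ of a nonsingular summand, or the latter
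for all of them, we obtain the two forms of $0^{\updownarrow}$ in
\eqref{BJ}.

\medskip
\noindent\emph{Case 2: $V$ is singular.} Let $V=\CC\tilde e_c$, in
which $\tilde e_1,\dots,\tilde e_q$ belong to a summand $J_q(0)$,
possibly the same summand as $J_p(0)$. The path is
\[
e_p\otimes\tilde e_c\leftarrow\tilde e_{c-2}\otimes e_p
\leftarrow e_{p-2}\otimes\tilde e_{c-2}
\leftarrow\tilde e_{c-4}\otimes e_{p-2}\leftarrow\cdots,
\]
continued while both indices are positive. It is essential exactly when
it reaches a cell with second index $1$. This cell is either
\begin{itemize}
\item[(a)] $e_{p-c+1}\otimes\tilde e_1$, which is reached if and only
if $c$ is odd and $c\le p$; or
\item[(b)] $\tilde e_{c-p-1}\otimes e_1$, which is reached if and only
if $p$ is odd and $c\ge p+2$.
\end{itemize}
The paths (a) correspond to the odd $c\le\min(p,q)$. Both ends of such
a path lie in the $p\times q$ block under consideration, at the
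positions $(p-c+1,1)$ and $(p,c)$. Filling the first cells if $p\le q$,
or the last cells if $p\ge q$, we obtain $0^{\swarrow}\odd$. The paths
(b) occur only for odd $p<q$, and their last cells are the stars of
$\mathcal P_{pq}$. Thus the block is
$0^{\swarrow}\odd+\mathcal P_{pq}$ if $p$ is odd and $p<q$, and it is
$0^{\swarrow}\odd$ otherwise. Since $\mathcal P_{pp}$ has no stars,
this is \eqref{J} and \eqref{JJ}.

\medskip
We have proved \eqref{e:sum}, and Theorems \ref{t:main} and \ref{t:ver}
follow by Lemma \ref{l:arn}.\qed

\begin{remark}
The proof allows more positions of the stars than Theorem \ref{t:main}
lists. Any cell may be chosen on each essential path and on each cycle,
and each $w_k$ in Lemma \ref{l:cyc} may be placed anywhere on its line
$i+j=k+1$. All these choices give miniversal deformations.
\end{remark}

\end{document}
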